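\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bg}{\mathbf g}
\newcommand{\bc}{\mathbf c}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T_n}
\newcommand{\edge}[1]{\overset{#1}{\text{---}}}

\title[Sign-skew-symmetric cluster patterns in $\tau$-tilting theory]{Sign-skew-symmetric cluster patterns in $\tau$-tilting theory: symmetrizability and Caldero--Chapoton functions}
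\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a totally sign-skew-symmetric matrix whose $\bg$-vector pattern comes from the $\tau$-tilting theory of a finite dimensional algebra is skew-symmetrizable. For acyclic matrices, no finite part of the pattern detects this obstruction. To every acyclic sign-skew-symmetric matrix we associate a quiver with loops and relations, and we show that each cluster variable is the locally free Caldero--Chapoton function of a $\tau$-rigid pair over all sufficiently deep finite dimensional truncations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} defined cluster algebras for all \emph{totally sign-skew-symmetric} matrices. This class is strictly larger than the skew-symmetrizable one. It contains the non-acyclic examples of \cite[Proposition 4.7]{FZ1}, and by Huang--Li \cite{HL} it contains every acyclic sign-skew-symmetric matrix, hence a matrix for each generalized Cartan matrix.

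Many cluster patterns have been found in the $\tau$-tilting theory \cite{AIR} of finite dimensional algebras. Quivers with loops are a rich source. Geiss--Leclerc--Schr\"oer \cite{GLS1,GLS2} use them for acyclic skew-symmetrizable matrices. Labardini-Fragoso--Mou \cite{LM} use them for the generalized cluster algebras of surfaces with orbifold points of order $3$. They identify the reachable $\tau$-tilting fan with the $\bg$-vector fan, and the Caldero--Chapoton functions with the cluster variables. In both constructions the symmetrizer is built into the lengths of the loops.

We ask whether a symmetrizer is really needed. It is needed if a single finite dimensional algebra is to carry the whole pattern, whatever that algebra may be. For acyclic matrices it is not needed if one allows a tower of such algebras. We now describe the two results.

\subsection{Realizable matrices}
We say that an algebra \emph{realizes} $B$ if the $\bg$-vectors of its reachable support $\tau$-tilting pairs obey the mutation rule dictated by $B$ (Definition \ref{def:realize}). This is a condition on the fan alone. It assumes no potential, no Calabi--Yau property and no cluster character, and it does not depend on a choice of exchange polynomials.

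\begin{theorem}[Theorem \ref{thm:sym}]\label{thm:A}
Let $B$ be totally sign-skew-symmetric. If some finite dimensional algebra over some field realizes $B$, then $B$ is skew-symmetrizable.
\end{theorem}

\subsection{The local algebras of walls}
On a wall of the $\tau$-tilting fan, the semistable modules are the modules over a local algebra. In \cite{LM} this algebra is $\C$ or $\C[\ve]/\ve^2$, and its dimension is the corresponding entry of the symmetrizer. In general these dimensions do not symmetrize $B$. For instance, adding to the Kronecker quiver a nilpotent loop killed by both arrows changes one of them arbitrarily and leaves the fan unchanged.

What survives is a pair of inequalities (Proposition \ref{prop:gamma}). We find an infinite path of mutations along which the first inequality makes the dimensions non-increasing. Once they are constant, the second inequality is incompatible with non-symmetrizability.

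\subsection{Quivers with loops for arbitrary acyclic matrices}
For acyclic $B$ we define an infinite dimensional algebra $H$, with a loop $\ve_i$ at each vertex and one relation for each arrow. Imposing $\ve_i^{N_i}=0$ for an \emph{admissible} tuple $N$ gives a finite dimensional algebra $H_N$. Admissibility is a system of inequalities that has arbitrarily large solutions.

\begin{theorem}[Theorem \ref{thm:CC}]\label{thm:B}
Let $B$ be acyclic and sign-skew-symmetric, and let $t$ be a seed. For all admissible $N$ with sufficiently large entries, $H_N$ has a support $\tau$-tilting pair whose indecomposable summands have the $\bg$-vectors of $t$, and whose locally free Caldero--Chapoton functions are the cluster variables of $t$. Mutations of seeds correspond to mutations of these pairs.
\end{theorem}

In particular, an acyclic matrix is realized by a finite dimensional algebra if and only if it is skew-symmetrizable (Corollary \ref{cor:iff}), although every finite part of its pattern always occurs.

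The algebra $H$ is modelled on the order $\widehat H$ of \cite{GLS2}. That order is studied through a central parameter, which $H$ lacks in general. We use instead a grading by a generalized Baumslag--Solitar group, whose Bass--Serre tree is the unfolding of Huang--Li. That unfolding already gives an equivariant categorification by an infinite quiver \cite{CHL}. The point of Theorem \ref{thm:B} is to work with $n$ vertices and finite dimensional algebras. For skew-symmetrizable matrices, earlier Caldero--Chapoton formulas include those of \cite{GLS5}, which use locally free modules, and those of Fei \cite{Fei}, which use traces of monodromy.

\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls cluster patterns and $\tau$-tilting theory. Sections \ref{sec:walls} and \ref{sec:sym} prove Theorem \ref{thm:A}. In Section \ref{sec:H} we define $H$ and its grading, in Section \ref{sec:lattices} we construct its rigid modules, and in Section \ref{sec:CC} we prove Theorem \ref{thm:B}. Section \ref{sec:example} contains an example, and Section \ref{sec:final} says what remains open.

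\section{Cluster patterns and $\tau$-tilting theory}\label{sec:prelim}

\subsection{Exchange matrices}
An integer $n\times n$ matrix $B$ is \emph{sign-skew-symmetric} if $\operatorname{sgn} b_{ij}=-\operatorname{sgn} b_{ji}$ for all $i,j$. It is \emph{totally} so if this persists under all matrix mutations. We then have a matrix $B(t)$ at each vertex of the $n$-regular tree $\TT$, with $B(t_0)=B$.

Put $a_{ij}=|b_{ij}|$ and $[x]_+=\max(x,0)$, and draw an arrow $i\to j$ when $b_{ij}>0$. The matrix is \emph{acyclic} if there is no oriented cycle. It is skew-symmetrizable if and only if
\begin{equation}\label{eq:cycle}
a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}=a_{i_2i_1}a_{i_3i_2}\cdots a_{i_1i_m}
\end{equation}
for every cycle of the underlying graph. Mutation preserves the determinant \cite[Lemma 3.2]{BFZ}. By \cite{FZ4}, the coefficient-free cluster variables are
\begin{equation}\label{eq:sep}
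x_{k;t}=x^{\bg_{k;t}}F_{k;t}(\hat y_1,\dots,\hat y_n),\qquad \hat y_j=\prod_i x_i^{b_{ij}}.
\end{equation}

\subsection{The $\tau$-tilting fan}
Let $A$ be a basic finite dimensional algebra with indecomposable projectives $P_i=Ae_i$, $1\le i\le n$. We identify $\tau$-rigid pairs with two-term presilting complexes $T=(T^{-1}\to T^0)$ \cite{AIR}. As in \cite{LM}, we put $\bg(T)=[T^{-1}]-[T^0]\in\Z^n$, where $\mathbf e_i=[P_i]$.

For $\theta\in\mathbb R^n$ and a module $Y$, let $\theta(Y)=\sum_i\theta_i\dim e_iY$. Then
\[
\bg(T)(Y)=\dim\Hom(T,Y[1])-\dim\Hom(T,Y).
\]
The module $Y$ is \emph{$\theta$-semistable} if $\theta(Y)=0$ and $\theta(Y')\ge0$ for all submodules $Y'$. These modules form a wide subcategory $\mathcal W_\theta$. The cone of a $\tau$-rigid pair is spanned by the $\bg$-vectors of its summands.

\begin{theorem}[{\cite{Jasso}, \cite{BST}, \cite[Theorem 4.5]{Asai}}]\label{thm:red}
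Let $U$ be a basic $\tau$-rigid pair with $n-r$ summands. The category $\mathcal W_\theta$ is constant on the interior of the cone of $U$, and is equivalent to $\modu J$ for a basic algebra $J$ with $r$ simple modules.

Restricting stability conditions to this category kills the $\bg$-vectors of $U$. It maps the cones of the pairs containing $U$ bijectively to the cones of the $\tau$-tilting fan of $J$, preserving the $\bg$-vectors of the remaining summands and the semistable subcategories.
\end{theorem}

Starting from $(0,A)$ at $t_0$, mutation attaches a support $\tau$-tilting pair $\bigoplus_k\mathcal M_{k;t}$ to each $t\in\TT$. The vectors $\bg(\mathcal M_{k;t})$ form a basis of $\Z^n$. Let $(\bc_{k;t})_k$ be the dual basis.

The \emph{wall $(t,k)$} is the cone of $\bigoplus_{j\ne k}\mathcal M_{j;t}$. By Theorem \ref{thm:red}, its semistable category is $\modu\Gamma_{k;t}$ for a local algebra $\Gamma_{k;t}$. If $X$ is the simple object of this category, then $\bc_{k;t}$ is a nonzero multiple of $(\dim e_iX)_i$. Let $\eta_{k;t}\in\{\pm1\}$ be the sign of that multiple.

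\begin{definition}\label{def:realize}
The algebra $A$ \emph{realizes} the totally sign-skew-symmetric matrix $B$ if, for every edge $t\edge{k}t'$,
\begin{equation}\label{eq:grec}
\bg(\mathcal M_{k;t'})=-\bg(\mathcal M_{k;t})+\sum_j\,[-\eta_{k;t}\,b_{jk}(t)]_+\,\bg(\mathcal M_{j;t}).
\end{equation}
\end{definition}

This is the usual tropical recursion for $\bg$-vectors. By sign-coherence and tropical duality it is equivalent to $\bg(\mathcal M_{k;t})=\bg_{k;t}$ for all $k,t$; see \cite{NZ,GHKK} for skew-symmetrizable matrices and \cite{CHL,LP} beyond them. The proof of Theorem \ref{thm:A} uses only \eqref{eq:grec}. Dually, \eqref{eq:grec} reads
\begin{equation}\label{eq:crec}
\bc_{k;t'}=-\bc_{k;t},\qquad \bc_{j;t'}=\bc_{j;t}+[-\eta_{k;t}\,b_{jk}(t)]_+\,\bc_{k;t}\quad(j\ne k).
\end{equation}
We say that the mutation at $k$ \emph{changes $j$} if the coefficient in \eqref{eq:crec} is nonzero.

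\section{The local algebras of walls}\label{sec:walls}

In this section and the next, $A$ realizes $B$. Put $\gamma_{k;t}=\dim\Gamma_{k;t}$. For an edge $t\edge{k}t'$ the walls $(t,k)$ and $(t',k)$ coincide, so $\gamma_{k;t'}=\gamma_{k;t}$.

\begin{proposition}\label{prop:gamma}
Let $t\edge{k}t'$ be an edge and let $j\neq k$.
\begin{enumerate}
\item If the mutation does not change $j$, then $\gamma_{j;t'}=\gamma_{j;t}$.
\item If the mutation changes $j$ and $\eta_{j;t}=\eta_{k;t}$, then
\[
\gamma_{j;t'}\le\gamma_{j;t}\qquad\text{and}\qquad a_{jk}(t)\,\gamma_{j;t'}\le a_{kj}(t)\,\gamma_{k;t}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:red} to $\bigoplus_{i\ne j,k}\mathcal M_{i;t}$. We obtain an algebra $J$ with two simple modules. The signs $\eta$, the numbers $\gamma$, and the recursion \eqref{eq:grec} in the directions $j,k$ can all be read in its fan. We work in that plane.

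(1) The chambers of $t$ and $t'$ form a half-plane with just one ray in its interior. The two rays of its boundary are the walls $(t,j)$ and $(t',j)$. The coordinate axes carry semistable simple modules, so they meet the interior of no chamber. Hence the boundary is a coordinate axis. On both of its rays, the semistable modules are those supported at one and the same vertex.

(2) Passing to $J^{\mathrm{op}}$ negates the fan and preserves the numbers $\gamma$. So we may assume that both signs are $+1$. The chamber of $t$ then contains the positive quadrant, and hence equals it. Label the vertices of $J$ by $j,k$ so that $\mathcal M_{j;t}=P_j[1]$ and $\mathcal M_{k;t}=P_k[1]$. By hypothesis $b_{jk}<0<b_{kj}$. Write $a=a_{jk}$ and $b=a_{kj}$.

The mutation at $j$ produces the minimal right $\add P_k$-approximation of $P_j$. By \eqref{eq:grec} its $\bg$-vector is $-\mathbf e_j$, so $e_kJe_j=0$. It follows that
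\[
\gamma_{j;t}=\dim e_jJe_j,\qquad \gamma_{k;t}=\dim e_kJe_k.
\]
Put $V=e_jJe_k$.

Mutating at $j$ and then at $k$ leads to the negative quadrant, with $b_{kj}$ restored to its value at $t$. A further mutation at $j$ produces the minimal left $\add P_k$-approximation of $P_j$. By \eqref{eq:grec} it has the form $P_j\to P_k^{\,b}$. Thus $V$ is generated by $b$ elements over $e_kJe_k$, and
\begin{equation}\label{eq:V}
\dim V\le b\,\gamma_{k;t}.
\end{equation}

The mutation at $k$ produces the right approximation $T=(P_j^{\,a}\to P_k)$, for which $e_jH^0(T)=0$. The wall $(t',j)$ is spanned by $\theta=\bg(T)=a\mathbf e_j-\mathbf e_k$. Let $E$ be the indecomposable injective object of $\mathcal W_\theta$, and let $X$ be its socle in $\mathcal W_\theta$. Let $I_j$ be the injective $J$-module at $j$.

We claim that $E$ embeds in $I_j$. Since $e_jX\ne0$, there is a map $f\colon E\to I_j$ that is nonzero on $X$. Its image $Y$ is a quotient of $E$, so $\theta(Y)\le0$. On the other hand $\Hom(T,Y)\subset\Hom(H^0(T),I_j)=0$, so $\theta(Y)\ge0$. Therefore $\ker f$ is semistable. It does not contain $X$, so it is zero.

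Consequently
\[
\gamma_{j;t'}=\dim\End(E)\le\dim\Hom(E,I_j)=\dim e_jE\le\dim e_jI_j=\gamma_{j;t}.
\]
Since $\theta(E)=0$, we also have $a\dim e_jE=\dim e_kE\le\dim e_kI_j=\dim V$. Together with \eqref{eq:V}, this gives the second inequality.
\end{proof}

\section{Realizable matrices are skew-symmetrizable}\label{sec:sym}

\subsection{Reduction to triangles}

\begin{lemma}\label{lem:triangle}
If $B$ is not skew-symmetrizable, then some $B(t)$ has a principal $3\times3$ submatrix with nonzero determinant.
\end{lemma}

\begin{proof}
Among all seeds, choose a shortest cycle violating \eqref{eq:cycle}. It has no chord, since the ratio of the two sides of \eqref{eq:cycle} is multiplicative when a cycle is cut along a chord.

Suppose that its length exceeds $3$. If its arrows alternate in direction, mutate at one of its vertices. We may thus assume that it contains a path $i\to k\to j$. Mutation at $k$ creates an edge with $a_{ij}=a_{ik}a_{kj}$ and $a_{ji}=a_{jk}a_{ki}$. This gives a shorter cycle violating \eqref{eq:cycle}, a contradiction.

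So the cycle is a triangle, say on $1,2,3$. Its determinant is
\begin{equation}\label{eq:det}
b_{12}b_{23}b_{31}+b_{21}b_{32}b_{13}=\pm\,(a_{12}a_{23}a_{31}-a_{21}a_{32}a_{13})\neq0.\qedhere
\end{equation}
\end{proof}

Fix such a submatrix, and from now on mutate only in the directions $1,2,3$. The determinant is preserved, so the three vertices always form a triangle. We call a seed \emph{oriented} if this triangle is an oriented cycle.

Call a pair $(t,r)$, with $r\in\{1,2,3\}$, \emph{good} if every non-backtracking path from $t$ that does not begin with $r$ contains only oriented seeds. If $(t,r)$ is good and $k\ne r$, then $(\mu_kt,k)$ is good. The proof of the next lemma adapts the use of biased matrices in \cite[Proposition 4.7]{FZ1}.

\begin{lemma}\label{lem:good}
A good pair exists.
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ put $u_i=a_{jk}a_{kj}$. Let $m\le m'$ be the two products in \eqref{eq:det}. Then $mm'=u_1u_2u_3$, and $\delta=m'-m>0$ does not depend on the seed. Consider the condition
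\[
(*)_r\qquad\text{the seed is oriented,}\quad u_1,u_2,u_3\ge4,\quad\text{and } m\ge2u_i\text{ for } i\ne r.
\]

Assume $(*)_r$, let $i\ne r$, and let $j$ be the third index. From $m\geq 2u_i$ we get $a_{ji}a_{ir}\ge2a_{jr}$ and $a_{ri}a_{ij}\ge2a_{rj}$. So mutation at $i$ gives an oriented seed with
\[
a'_{jr}=a_{ji}a_{ir}-a_{jr}\ge\tfrac12a_{ji}a_{ir}\ge a_{jr},
\]
and likewise for $a'_{rj}$. Both new products are at least $\frac12u_ju_r\ge2\max(u_j,u_r)$. Thus $(*)_i$ holds at the new seed. By induction, $(*)_r$ implies that $(t,r)$ is good.

If all seeds are oriented, there is nothing to prove. Otherwise we may assume that some seed has arrows $1\to2\to3$ and $1\to3$. After mutation at $2$,
\[
a'_{13}a'_{31}=(a_{13}+a_{12}a_{23})(a_{31}+a_{32}a_{21})=u_2+u_1u_3+m+m'\ge5.
\]

From this seed, mutate alternately at $1$ and $3$ in both directions. This gives edges $t_s\edge{k_s}t_{s+1}$ for $s\in\Z$. The sign $\sigma$ of $b_{k_sk_{s+1}}(t_s)$ does not depend on $s$. The nonzero integers $y_s=\sigma b_{2k_s}(t_s)$ satisfy
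\[
y_{s+1}+y_{s-1}=p_s[y_s]_+,\qquad p_s=|b_{k_sk_{s+1}}(t_s)|,\qquad p_sp_{s+1}\ge5.
\]
Some $y_s$ is positive. If the sequence were bounded above, its maxima $Y_0,Y_1$ on the even and the odd indices would satisfy $p_0[Y_0]_+\le2Y_1$ and $p_1[Y_1]_+\le2Y_0$, which is impossible. So $y_s$ takes arbitrarily large values, and then one of $y_{s\pm1}$ is at least $y_s/2$.

We obtain seeds with $u_2\ge5$ and with $u_1,u_3$ arbitrarily large. If such a seed is not oriented, mutation at its middle vertex makes it oriented and decreases no $u_i$. Let $u_r$ be the largest of the three numbers and let $u$ be the second largest. Then
\[
m\ge\sqrt{u_1u_2u_3}-\delta\ge\sqrt5\,u-\delta\ge2u
\]
when $u$ is large. Hence $(*)_r$ holds.
\end{proof}

\subsection{An infinite path of mutations}
At an oriented seed, each mutation changes exactly one of the other two indices. Call the mutation at $k$ \emph{expanding} if the index $j$ that it changes satisfies $\eta_j=\eta_k$.

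For two indices of equal sign, exactly one of the two mutations changes the other index. Since two of the three signs agree, an expanding mutation always exists. By \eqref{eq:crec}, it preserves the signs of the two unmutated indices and strictly increases the positive integer $\sum_{i=1}^3\|\bc_i\|_1$. In particular, the inverse of an expanding mutation is not expanding.

\begin{theorem}\label{thm:sym}
If a finite dimensional algebra realizes $B$, then $B$ is skew-symmetrizable.
\end{theorem}

\begin{proof}
Suppose not, and use the notation above.

There is a good pair $(t,r)$ for which the mutation at $r$ is not expanding. Otherwise $\sum_i\|\bc_i\|_1$ would decrease strictly along any infinite non-backtracking path leaving a good pair in an allowed direction. Starting from $t$, perform expanding mutations forever. The path does not begin with $r$ and never backtracks, so all its seeds are oriented.

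After the first step the three signs are never all equal. Suppose that a later step mutates at $k$ and changes $j$, and let $l$ be the third index. Then $\eta_j=\eta_k=-\eta_l$ before this step. After it, the indices of equal sign are $k$ and $l$. The next step is not at $k$, so it mutates at $l$ and changes $k$. The path therefore repeats the pattern
\[
k\text{ changes }j,\qquad l\text{ changes }k,\qquad j\text{ changes }l.
\]

By Proposition \ref{prop:gamma}, the three numbers $\gamma_j,\gamma_k,\gamma_l$ never increase along the path. So they are eventually constant. From then on, the three kinds of step give, respectively,
\begin{equation}\label{eq:three}
a_{jk}\gamma_j\le a_{kj}\gamma_k,\qquad a_{kl}\gamma_k\le a_{lk}\gamma_l,\qquad a_{lj}\gamma_l\le a_{jl}\gamma_j.
\end{equation}

A mutation preserves the absolute values of the entries in its own row and column. Hence, for any three consecutive steps, all three inequalities hold with the entries of the seed lying between the first two steps. Multiplying them, we find that
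\[
a_{jk}a_{kl}a_{lj}-a_{kj}a_{lk}a_{jl}\le0
\]
at every sufficiently late seed of the path.

At an oriented seed this difference equals the determinant if $j\to k\to l\to j$, and equals its negative otherwise. The orientation reverses at each step, while the determinant is constant and nonzero. This is a contradiction.
\end{proof}

\section{The algebra associated to an acyclic matrix}\label{sec:H}

From now on the field is $\C$, and $B$ is acyclic and sign-skew-symmetric. We may assume that its graph is connected.

\subsection{The algebra and its truncations}

\begin{definition}
The algebra $H$ is given by the quiver with an arrow $\alpha\colon i\to j$ whenever $b_{ij}>0$ and a loop $\ve_i$ at every vertex, subject to the relations
\begin{equation}\label{eq:rel}
\ve_j^{\,a_{ij}}\,\alpha=\alpha\,\ve_i^{\,a_{ji}}.
\end{equation}
\end{definition}

Put $R_i=\C[\ve_i]$. The bimodule $A_\alpha=R_j\alpha R_i$ is free of rank $a_{ji}$ on the left and of rank $a_{ij}$ on the right. The algebra $H$ is the tensor algebra of $\bigoplus A_\alpha$ over $\prod R_i$. A \emph{lattice} is a module $M$ such that each $M_i=e_iM$ is free of finite rank over $R_i$. Finitely generated projective modules are lattices, since $B$ is acyclic.

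A tuple $N$ of positive integers is \emph{admissible} if
\[
a_{ij}\lfloor N_i/a_{ji}\rfloor\ge N_j\qquad\text{for every arrow }i\to j.
\]
By acyclicity there are admissible tuples with all entries arbitrarily large. Put $H_N=H/(\ve_i^{N_i})_i$ and $M^N=H_N\otimes_HM$. Admissibility makes $\bigoplus_i\ve_i^{N_i}M_i$ a submodule of $M$, so $M^N_i=M_i/\ve_i^{N_i}M_i$.

The algebra $H_N$ is the tensor algebra of the bimodules $\bar A_\alpha=A_\alpha/\ve_j^{N_j}A_\alpha$ over the rings $\bar R_i=R_i/\ve_i^{N_i}$. These bimodules are free on the left, but in general not on the right.

An $H_N$-module $X$ is \emph{locally free} if each $X_i$ is free over $\bar R_i$. It then has the standard projective resolution
\begin{equation}\label{eq:res}
0\to\bigoplus_{\alpha\colon i\to j}H_Ne_j\otimes_{\bar R_j}\bar A_\alpha\otimes_{\bar R_i}X_i\to\bigoplus_iH_Ne_i\otimes_{\bar R_i}X_i\to X\to0.
\end{equation}
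Lattices have the analogous resolution over $H$, and it truncates to \eqref{eq:res}.

The locally free modules of a given rank vector are parametrized by the affine space $\bigoplus_\alpha\Hom_{\bar R_j}(\bar A_\alpha\otimes X_i,X_j)$, on which $\prod_i\operatorname{Aut}_{\bar R_i}(X_i)$ acts. By \eqref{eq:res}, a module with $\Ext^1(X,X)=0$ has an open orbit.

\subsection{The grading}
Let $G$ be the group generated by the symbols $\ve_i$ and $\alpha$, with the relations \eqref{eq:rel} and with $\alpha=1$ for the arrows of a fixed maximal tree. It is the fundamental group of a graph of infinite cyclic groups. The algebras $H$ and $H_N$ are $G$-graded.

Let $\widetilde Q$ be the Bass--Serre tree \cite{Serre}. Its vertices of \emph{type} $i$ are the cosets $\langle\ve_i\rangle g$. For $\alpha\colon i\to j$, each coset $\langle\ve_i^{a_{ji}}\rangle g$ gives an arrow $\langle\ve_i\rangle g\to\langle\ve_j\rangle\alpha g$. Thus a vertex of type $i$ has $a_{ji}$ neighbours of type $j$. The group $G$ acts on the right, transitively on the vertices of each type.

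\begin{lemma}\label{lem:indicable}
Every nontrivial finitely generated subgroup of $G$ surjects onto $\Z$. In particular, $G$ is torsion-free.
\end{lemma}

\begin{proof}
Such a subgroup is the fundamental group of a finite graph of groups. The stabilizers in $G$ are commensurable, so its vertex and edge groups are either all trivial or all infinite cyclic. In both cases it has a presentation with more generators than relations.
\end{proof}

For a graded module $M$, define the shift $M(g)$ by $M(g)_x=M_{xg^{-1}}$. For a vertex $v=\langle\ve_i\rangle g$, put
\[
M_v=\bigoplus_{s\in\Z}e_iM_{\ve_i^sg},\qquad (LM)_v=\varinjlim_s\,e_iM_{\ve_i^sg},
\]
where the transition maps are given by $\ve_i$. By \eqref{eq:rel}, $LM$ is a representation of $\widetilde Q$. The functor $L$ is exact and $G$-equivariant, and it sends $P_i(g)$ to the projective $\widetilde P_v$. A finitely generated graded module is supported on finitely many vertices, and has finite dimensional homogeneous components.

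Let $\mathcal P$ be the category of finitely generated graded projective $H$-modules. Put $\mathcal K=K^b(\mathcal P)$ and $\widetilde{\mathcal K}=K^b(\proj\widetilde Q)$. Both are Hom-finite Krull--Schmidt categories. We write $\Hom^*(X,Y)=\bigoplus_g\Hom_{\mathcal K}(X,Y(g))$. This is the space of morphisms in the homotopy category of ungraded modules.

\begin{lemma}\label{lem:z}
Let $X,Y\in\mathcal K$.
\begin{enumerate}
\item $\Hom^*(X,Y)$ is finitely generated over $\End^*(Y)$, and also over $\End^*(X)$.
\item If $\Hom^*(X,Y)=0$, then $\Hom_{\widetilde{\mathcal K}}(LX,LY)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite subtree $\Sigma$ containing the supports of all the terms of $X$ and $Y$. Its pointwise stabilizer is infinite cyclic. For a generator $u$ and a vertex $v=\langle\ve_i\rangle g$ of $\Sigma$, we have $gu=\ve_i^{m_v}g$. Along an arrow $v\to w$ of type $i\to j$, we have $(m_v,m_w)=(a_{ji}q,a_{ij}q)$ for an integer $q$. So we may choose $u$ with all $m_v>0$.

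By \eqref{eq:rel}, multiplication by $\ve_i^{m_v}$ on each $Y_v$ defines a morphism $z\colon Y\to Y(u^{-1})$. It is natural in modules supported on $\Sigma$, so it is a chain map.

The terms of $Y$ are finitely generated over $\C[z]$. The $\C[z]$-module $\Hom^*(X,Y)$ is a subquotient of a finite sum of copies of them. This proves the first half of (1). For the second half, apply $\Hom_H(-,H)$ and note that $H^{\mathrm{op}}$ is the algebra associated to $-B$.

For a term $P$ of $X$ and a term $P'$ of $Y$, the definition of $L$ gives $\Hom(LP,LP')=\varinjlim_s\Hom(P,P'(u^{-s}))$, with transition maps $z$. Direct limits are exact, so (2) follows.
\end{proof}

\section{Rigid lattices}\label{sec:lattices}

\subsection{Mutation of orbits}
A complex is \emph{two-term} if it is concentrated in degrees $-1$ and $0$.

\begin{proposition}\label{prop:silting}
There are indecomposable two-term complexes $T_{k;t}\in\mathcal K$, with $T_{k;t_0}=P_k[1]$, such that $\mathcal T_t=\add\{T_{k;t}(g)\mid k,g\}$ is silting for every $t\in\TT$.

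For an edge $t\edge{k}t'$ we have $T_{j;t'}=T_{j;t}$ for $j\neq k$. There is also a triangle of one of the forms
\[
T_{k;t}\to E\to T_{k;t'}\to T_{k;t}[1],\qquad T_{k;t'}\to E\to T_{k;t}\to T_{k;t'}[1],
\]
with $E\in\mathcal D=\add\{T_{j;t}(g)\mid j\ne k,\ g\in G\}$.
\end{proposition}

\begin{proof}
We proceed away from $t_0$. Along the way we keep the property $\mathcal P\subset\mathcal T_t[-1]*\mathcal T_t$, and the property that the $n$ orbits are distinct. For a silting subcategory, the first property implies that it consists of two-term complexes.

By Lemma \ref{lem:z}(1), $T_{k;t}$ has minimal left and right $\mathcal D$-approximations. Their cone and cocone are indecomposable and do not lie in $\mathcal D$. Replacing the orbit of $T_{k;t}$ by the orbit of either one gives a silting subcategory $\mathcal T'$ \cite[Theorem 2.31]{AI}. It remains to choose the side.

For $P\in\mathcal P$, take a triangle $P\to T^0\xrightarrow{d}T^1\to P[1]$ with $T^0,T^1\in\mathcal T_t$ and $d$ radical. We have $\Hom(P,P[1])=0$ and $\Hom(T^1,T^0[1])=0$. Hence every map $T^0\to T^1$ has the form $dh+h'd$, and so is radical. Thus $T^0$ and $T^1$ have no common summand.

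Apply this to the objects $P\oplus P'(g)$. It shows that the orbit of $T_{k;t}$ either avoids all the terms $T^1$ or avoids all the terms $T^0$.

In the first case, use the left approximation. Then $T^0\in\mathcal T'[-1]*\mathcal T'$ and $T^1\in\mathcal D$. In the second case, use the right approximation. Then $T^1[-1]\in\mathcal T'[-1]*\mathcal T'$ and $T^0\in\mathcal D$. Since $\mathcal T'*\mathcal T'=\mathcal T'$, both cases give $P\in\mathcal T'[-1]*\mathcal T'$.
\end{proof}

\subsection{Indecomposability}
Part (1) of the next lemma is the analogue of Demonet's lemma in \cite{GLS2}. Part (3) uses an argument of Schofield \cite{Sch}.

\begin{lemma}\label{lem:indec}
Let $T\in\mathcal K$ be an indecomposable two-term complex with $\Hom^*(T,T[1])=0$. Suppose that $T$ is not of the form $P_i(g)[1]$.
\begin{enumerate}
\item $T$ is a projective resolution of a graded lattice $M$.
\item $M^N$ is $\tau$-rigid for every admissible $N$. It is indecomposable when all $N_i$ are large.
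\item $LM$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Maps and homotopies between projectives descend to $H_N$, and every map over $H_N$ lifts. So $T^N=H_N\otimes_HT$ is presilting. Its differential therefore has an open orbit in $\Hom\bigl((T^N)^{-1},(T^N)^0\bigr)$.

(1) Call a map of free $\bar R_j$-modules \emph{split} if its cokernel is free. Number the vertices so that all arrows increase. We claim that a general element $d$ of the above space has all its components $d_j$ split.

The source of $d_j$ is $\bar R_j^{\,m}\oplus\bigoplus_{\alpha\colon i\to j}\bar A_\alpha\otimes e_i(T^N)^{-1}$, where $m$ is the multiplicity of $P_j$. On the second summand, $d_j$ is $\bigoplus\bar A_\alpha\otimes d_i$ followed by the inclusion of a direct summand. By induction this block is split, of constant rank on a dense open set. On $\bar R_j^{\,m}$ the map $d_j$ is arbitrary. For a general choice, the induced map to the free cokernel of that block is surjective or split injective. This proves the claim.

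So the differential of $T^N$ is split at every vertex. The Smith normal form of the graded map $e_jT^{-1}\to e_jT^0$ has entries $0$ or powers of $\ve_j$. Taking $N$ large, we see that these powers equal $1$. Thus $M=H^0(T)$ is a lattice. Its projective dimension is at most one, so $H^{-1}(T)[1]$ is a summand of $T$. Hence $H^{-1}(T)=0$.

(2) The complex $T^N$ resolves $M^N$, so $M^N$ is $\tau$-rigid. The generators and relations of $M$ lie in finitely many degrees. For large $N$, the modules $M$ and $M^N$ agree in these degrees, and so they have the same degree-preserving endomorphisms. Thus $M^N$ is indecomposable as a graded module.

Its support in $G$ is finite and $G$ is torsion-free, so it is not isomorphic to any of its proper shifts. By Gabriel's covering lemma \cite[Lemma 3.5]{Gab}, it is indecomposable as an ungraded module.

(3) Suppose that $LM=V\oplus V'$ with both summands nonzero. Intersecting with $M$ in each degree gives sublattices $U,U'$ whose quotients are lattices. Their rank vectors $r,r'$ are nonzero and add up to the rank vector of $M$.

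Fix $N$ such that $M^N$ is indecomposable. By \eqref{eq:res}, the space $\Ext^1(U'^N,(M/U')^N)$ is a quotient of $\Ext^1(M^N,M^N)$. So it is zero.

Consider the affine space of block triangular $H_N$-modules with a locally free submodule $S$ of rank $r$ and a locally free quotient $S'$ of rank $r'$. The condition $\Ext^1(S',S)=0$ is open, and we have just shown that it is nonempty. The condition of being isomorphic to $M^N$ is open too, and it is nonempty because of $U$. A point satisfying both gives $M^N\cong S\oplus S'$, a contradiction.
\end{proof}

\subsection{Comparison with the unfolding}
Let $\pi$ be the map that sends the basis vector and the variable $y_v$ of a vertex $v$ of type $i$ to $\mathbf e_i$ and $y_i$. For a representation $V$ of $\widetilde Q$, let $F_V=\sum_{\mathbf d}\chi(\Gr(V,\mathbf d))y^{\mathbf d}$, where $\Gr(V,\mathbf d)$ parametrizes the quotients of dimension vector $\mathbf d$.

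\begin{theorem}[\cite{HL}, with \cite{CK,DWZ,AIR}]\label{thm:HL}
There are indecomposable two-term complexes $U_{v;t}\in\widetilde{\mathcal K}$, for $v\in\widetilde Q_0$ and $t\in\TT$, with $U_{v;t_0}=\widetilde P_v[1]$ and with the following properties.
\begin{enumerate}
\item For fixed $t$ they are pairwise non-isomorphic, $G$ permutes them as it permutes the vertices, and $\Hom(U_{v;t},U_{w;t}[1])=0$.
\item For an edge $t\edge{k}t'$, we have $U_{w;t'}=U_{w;t}$ if $w$ is not of type $k$. If $v$ is of type $k$, then $U_{v;t}$ and $U_{v;t'}$ are the end terms, in some order, of a non-split triangle whose middle term lies in $\widetilde{\mathcal D}=\add\{U_{w;t}\mid w\text{ not of type }k\}$.
\item If $v$ is of type $k$, then $\pi\,\bg(U_{v;t})=\bg_{k;t}$ and $\pi F_{H^0(U_{v;t})}=F_{k;t}$.
\end{enumerate}
\end{theorem}

Here is how this is read from the references. Huang and Li prove that $\widetilde Q$ unfolds $B$, also with principal coefficients. That is, mutation at all the vertices of one type can be iterated, no two vertices of the same type ever become adjacent, and $\pi$ carries the resulting seeds to those of $B$. All these quivers are locally finite. So any finitely many cluster variables of a seed arise from finitely many ordinary mutations in a finite full subquiver, which we may take to be closed under successors. For a finite acyclic quiver, \cite{CK,DWZ,AIR} identify the cluster variables with the indecomposable two-term presilting complexes, compatibly with clusters, exchanges, $\bg$-vectors and $F$-polynomials.

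\begin{proposition}\label{prop:compare}
For all $k$ and $t$, we have $LT_{k;t}\cong U_{v;t}$ for some vertex $v$ of type $k$.
\end{proposition}

\begin{proof}
Assume this at $t$, and consider an edge $t\edge{k}t'$. Write $U=LT_{k;t}=U_{v;t}$, $U'=U_{v;t'}$ and $Z=LT_{k;t'}$. We treat the first triangle of Proposition \ref{prop:silting}; the second is dual. Applying $L$ gives a triangle
\[
U\to LE\to Z\to U[1],\qquad LE\in\widetilde{\mathcal D}.
\]

By Lemma \ref{lem:z}(2), $\Hom(Z,\widetilde{\mathcal D}[1])=0$. So $U\to LE$ is a left $\widetilde{\mathcal D}$-approximation. The complex $Z$ is indecomposable by Lemma \ref{lem:indec}. It does not lie in $\widetilde{\mathcal D}$, since otherwise the triangle would split and $U$ would lie in $\widetilde{\mathcal D}$. Hence the approximation is minimal.

In the exact sequence
\[
\Hom(LE,U'[1])\to\Hom(U,U'[1])\to\Hom(Z,U'[2])
\]
both outer terms vanish. So the non-split triangle of Theorem \ref{thm:HL}(2) must have the form $U\to E'\to U'\to U[1]$. By the argument above, $U\to E'$ is also a minimal left $\widetilde{\mathcal D}$-approximation. Therefore $Z\cong U'$.
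\end{proof}

\section{Cluster variables as Caldero--Chapoton functions}\label{sec:CC}

\subsection{Locally free Caldero--Chapoton functions}

\begin{definition}
For a locally free $H_N$-module $X$, let $\Gr^{\mathrm{lf}}(X,\mathbf r)$ be the variety of its locally free quotients of rank vector $\mathbf r$. For a $\tau$-rigid pair $(X,P)$ with $X$ locally free, put
\[
F^{\mathrm{lf}}_X=\sum_{\mathbf r}\chi\bigl(\Gr^{\mathrm{lf}}(X,\mathbf r)\bigr)y^{\mathbf r},\qquad CC^{\mathrm{lf}}(X,P)=x^{\bg(X,P)}F^{\mathrm{lf}}_X(\hat y_1,\dots,\hat y_n).
\]
\end{definition}

The first step in the next proof is the iterated torus localization familiar from covering theory; compare \cite{Haupt}.

\begin{proposition}\label{prop:loc}
Let $M$ be a graded lattice. Then $F^{\mathrm{lf}}_{M^N}=\pi F_{LM}$ for all admissible $N$ with sufficiently large entries.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to graded quotients.} Put $X=M^N$, and let $S\subset G$ be its finite support. For a subgroup $K\subset G$, let $Z_K\subset\Gr^{\mathrm{lf}}(X,\mathbf r)$ be the locus where the kernel is compatible with the decomposition of $X$ into the spaces $X_{gK}=\bigoplus_{x\in gK}X_x$. This locus depends only on the partition of $S$ by the cosets of $K$.

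Suppose that this partition is not discrete. Without changing it, replace $K$ by the subgroup generated by the elements $g^{-1}g'$, where $g,g'\in S$ lie in the same coset. By Lemma \ref{lem:indicable}, there is a surjection $\varphi\colon K\to\Z$. Choose a representative $\rho(g)$ of each coset $gK$. Let $\C^*$ act on $X_g$ with weight $w(g)=\varphi(\rho(g)^{-1}g)$.

If $h$ is an arrow or a loop, then $w(hg)-w(g)=\varphi(\rho(hg)^{-1}h\rho(g))$ depends only on $h$ and $gK$. So the action multiplies the restriction of $h$ to each $X_{gK}$ by a scalar. It therefore preserves the compatible submodules. It also preserves the ranks of the powers of $\ve_i$ on their quotients.

Thus $\C^*$ acts on $Z_K$ with fixed locus $Z_{\ker\varphi}$, and $\chi(Z_K)=\chi(Z_{\ker\varphi})$. The new partition of $S$ is strictly finer. Starting from $K=G$ and repeating, we reach the locus of graded quotients.

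\emph{Step 2: graded quotients.} For each of the finitely many vertices $v$ in the support, normalize the $\Z$-grading of $M_v$ so that a homogeneous basis lies in degrees $0,\dots,d$. The component of degree $d$ is then identified with $(LM)_v$. Assume that all $N_i>d$.

A graded direct summand of $M_v/\ve_i^{N_i}M_v$ is generated in degrees at most $d$. So it lifts to a unique graded direct summand of $M_v$. These summands correspond bijectively to the subspaces $V_v\subset(LM)_v$, by taking the component of degree $d$.

A family of such summands is a submodule if and only if it contains $\alpha\ve_i^s\,m$ for each of its generators $m$, each arrow $\alpha\colon i\to j$, and each $0\le s<a_{ji}$. These elements lie in a finite set of degrees that does not depend on $N$. For large $N$, the condition is therefore the same in $M^N$ and in $M$. In $M$, it says that $(V_v)$ is a subrepresentation of $LM$.

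We obtain a constructible bijection from the graded locus of $\Gr^{\mathrm{lf}}(M^N,\mathbf r)$ to $\coprod_{\pi\mathbf d=\mathbf r}\Gr(LM,\mathbf d)$. Such a bijection preserves Euler characteristics.
\end{proof}

\subsection{The main formula}
Let $\mathcal M^N_{k;t}$ be the $\tau$-rigid pair corresponding to $H_N\otimes_HT_{k;t}$.

\begin{theorem}\label{thm:CC}
For each $t\in\TT$ there is an integer $N(t)$ with the following property. If $N$ is admissible and all $N_i\ge N(t)$, then the $\mathcal M^N_{k;t}$ are the indecomposable summands of a basic support $\tau$-tilting pair over $H_N$. Their module parts are locally free, and
\[
\bg(\mathcal M^N_{k;t})=\bg_{k;t},\qquad CC^{\mathrm{lf}}(\mathcal M^N_{k;t})=x_{k;t}.
\]
If $t\edge{k}t'$ is an edge and all $N_i\geq N(t')$ as well, then the pairs of $t$ and $t'$ are related by mutation at $k$.
\end{theorem}

\begin{proof}
The complex $\bigoplus_kH_N\otimes_HT_{k;t}$ is presilting, because $\mathcal T_t$ is. By Lemma \ref{lem:indec}, its $n$ summands have locally free module parts, and they are indecomposable for large $N$.

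The triangles of Proposition \ref{prop:silting} show that their $\bg$-vectors form a basis of $\Z^n$. So the summands are pairwise non-isomorphic, and the pair is support $\tau$-tilting. The same triangles show that the pairs of $t$ and $t'$ differ in exactly the $k$-th summand.

By Proposition \ref{prop:compare}, Theorem \ref{thm:HL}(3) and Proposition \ref{prop:loc}, the $\bg$-vector and the locally free $F$-polynomial of $\mathcal M^N_{k;t}$ are $\bg_{k;t}$ and $F_{k;t}$. Now apply \eqref{eq:sep}.
\end{proof}

The ``if'' direction of the next corollary is known from \cite{GLS2}. We include the short argument, since it shows where the symmetrizer enters.

\begin{corollary}\label{cor:iff}
An acyclic sign-skew-symmetric matrix is realized by a finite dimensional algebra if and only if it is skew-symmetrizable.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:sym}. For the other, choose $N$ such that $N_ia_{ij}=N_ja_{ji}$ and $a_{ji}\mid N_i$ for all arrows $i\to j$. Then $z=\sum_i\ve_i^{N_i}$ is central in $H$, and $M^N=M/zM$.

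Let $M$ be any of the lattices $H^0(T_{k;t})$. We have $zM\cong M$, so $\Ext^1(M,zM)=0$. Hence every degree-preserving endomorphism of $M^N$ lifts to $M$. As in Lemma \ref{lem:indec}(2), it follows that $M^N$ is indecomposable. So this single $N$ gives the correct $\bg$-vectors and mutations at every seed, and $H_N$ realizes $B$.
\end{proof}

\section{An example}\label{sec:example}

Consider the acyclic matrix
\[
B=\begin{pmatrix}0&1&1\\-1&0&1\\-2&-1&0\end{pmatrix}.
\]
Its determinant is $-1$, so it is not skew-symmetrizable. The algebra $H$ has arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\delta\colon1\to3$, and relations
\[
\ve_2\alpha=\alpha\ve_1,\qquad \ve_3\beta=\beta\ve_2,\qquad \ve_3\delta=\delta\ve_1^2.
\]
The grading group is the Baumslag--Solitar group $\langle\ve,\delta\mid\ve\delta=\delta\ve^2\rangle$. A tuple $N$ is admissible when $N_1\ge N_2\ge N_3$ and $N_1\ge2N_3$. These inequalities cannot all be equalities.

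Mutating at $3$, $2$, $1$ in this order gives
\[
x_3'=\frac{1+x_1x_2}{x_3},\qquad x_2'=\frac{1+x_1x_3'}{x_2},\qquad x_1'=\frac{1+x_2'(x_3')^2}{x_1}.
\]
The corresponding lattices are $P_3$, $P_2$ and $P_1$. The lattice $P_1$ has rank vector $(1,1,3)$, with basis $\beta\alpha,\ \delta,\ \delta\ve_1$ at vertex $3$. The representation $LP_1$ is thin, supported on a tree with three branches of lengths $2,1,1$. Proposition \ref{prop:loc} gives
\[
F^{\mathrm{lf}}_{P_1^N}=1+y_1(1+y_2+y_2y_3)(1+y_3)^2.
\]
Substituting $\hat y_1=x_2^{-1}x_3^{-2}$, $\hat y_2=x_1x_3^{-1}$ and $\hat y_3=x_1x_2$, and multiplying by $x_1^{-1}$, we recover $x_1'$.

Every other cluster variable is obtained in the same way from a sufficiently deep truncation. By Theorem \ref{thm:sym}, neither a fixed truncation nor any other finite dimensional algebra realizes the whole pattern.

\section{Final considerations and future work}\label{sec:final}

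Theorem \ref{thm:A} applies to all totally sign-skew-symmetric matrices, but we prove its converse only in the acyclic case. We do not determine which non-acyclic skew-symmetrizable matrices are realizable. The obstructions to good modulations found in \cite{Fei} suggest that further conditions may be needed.

Theorem \ref{thm:B} is also restricted to acyclic matrices. It would be interesting to know whether the examples of \cite[Proposition 4.7]{FZ1} admit similar towers of finite dimensional algebras. Finally, our Caldero--Chapoton formula is proved only for truncations that are deep relative to the seed. We have not estimated $N(t)$, and we do not claim that every $\tau$-rigid pair over $H_N$ comes from a cluster monomial.

\begin{thebibliography}{GHKK}

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

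\bibitem[As]{Asai} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III}, Duke Math. J. 126 (2005).

\bibitem[BST]{BST} T.~Br\"ustle, D.~Smith and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).

\bibitem[CHL]{CHL} P.~Cao, M.~Huang and F.~Li, \emph{Categorification of sign-skew-symmetric cluster algebras and some conjectures on $\bg$-vectors}, Algebr. Represent. Theory 25 (2022).

\bibitem[CK]{CK} P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Fe]{Fei} J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

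\bibitem[FZ1]{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I}, J. Amer. Math. Soc. 15 (2002).

\bibitem[FZ4]{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV}, Compos. Math. 143 (2007).

\bibitem[Ga]{Gab} P.~Gabriel, \emph{The universal cover of a representation-finite algebra}, Lecture Notes in Math. 903, Springer, 1981.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GLS1]{GLS1} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I}, Invent. Math. 209 (2017).

\bibitem[GLS2]{GLS2} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. 295 (2020).

\bibitem[GLS5]{GLS5} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices V}, Proc. Lond. Math. Soc. 117 (2018).

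\bibitem[Ha]{Haupt} N.~Haupt, \emph{Euler characteristics of quiver Grassmannians and Ringel--Hall algebras of string algebras}, Algebr. Represent. Theory 15 (2012).

\bibitem[HL]{HL} M.~Huang and F.~Li, \emph{Unfolding of sign-skew-symmetric cluster algebras and its applications to positivity and $F$-polynomials}, Adv. Math. 340 (2018).

\bibitem[Ja]{Jasso} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015).

\bibitem[LM]{LM} D.~Labardini-Fragoso and L.~Mou, \emph{Gentle algebras arising from surfaces with orbifold points of order 3, Part I: scattering diagrams}, Algebr. Represent. Theory 27 (2024).

\bibitem[LP]{LP} F.~Li and J.~Pan, \emph{Polytope realization of cluster structures}, preprint.

\bibitem[NZ]{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).

\bibitem[Sc]{Sch} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

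\bibitem[Se]{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
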